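\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\RR}{{\mathbb R}^2}
\newcommand{\SP}{{\mathbb S}^2}
\newcommand{\HH}{{\mathbb H}^2}
\newcommand{\bo}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\tht}{\theta}

\begin{document}

\title[Poincar\'e series and partial complexities]
{Poincar\'e series and the growth of partial complexities in polygonal billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Geodesic polygon, billiard, direction complexity, position complexity,
Poincar\'e series}


\begin{abstract}
Gutkin and Rams bounded the complexity of a polygonal billiard in almost every
direction and from almost every point. We give a short, elementary proof of their
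bounds in all three geometries of constant curvature. It rests on the fact that a
Poincar\'e series over the orbits ending at corners is integrable.
\end{abstract}

\maketitle

\section*{Introduction and overview}

A beam of billiard orbits in a polygon $P$ splits whenever it meets a corner, and
complexity counts the resulting pieces. For the beam that leaves the boundary in the
direction $\tht$ and is followed for $n$ steps, this gives the {\em direction
complexity} $fd_\tht(n)$. For the beam that leaves a point $z$ and is followed for
time $l$, it gives the {\em position complexity} $h_z(l)$.

The main theorem of Gutkin and Rams \cite{GR} bounds these {\em partial
complexities}. It says that for every polygon, every $\ep>0$, and almost all $\tht$
and $z$,
\[
\begin{array}{ll}
fd_\tht(n)=O(n^{1+\ep})\ \text{ and }\ h_z(l)=O(l^{2+\ep}) & \text{if } P\subset\RR,\\[2pt]
h_z(l)=O(l^{1+\ep}) & \text{if } P\subset\SP,\\[2pt]
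h_z(l)=O(e^{(1+\ep)l}) & \text{if } P\subset\HH.
\end{array}
\]
Moreover, the three power bounds hold with $\ep=0$ along a sequence of times tending
to infinity. The bound $O(l^{2+\ep})$ also holds for the number of orbits joining
almost any two points of a planar polygon.

Here is our argument for $h_z(l)$ in the plane. An orbit $\ga$ that leaves a corner is
determined by one vector, namely its initial velocity times its length $|\ga|$. Its
endpoint is a piecewise isometric function of this vector. Hence, if $A$ is the sum of
the angles of $P$,
\[
\int_P\ \sum_{\ga:\ \text{corner}\to z}\frac{1}{(1+|\ga|)^{2+\ep}}\ dz
\ \le\ A\int_0^\infty\frac{t\,dt}{(1+t)^{2+\ep}}\ <\ \infty .
\]
So the series has a finite sum $C(z)$ for almost every $z$. Then at most
$C(z)(1+l)^{2+\ep}$ directions at $z$ lead to a corner by time $l$, and $h_z(l)$
counts the arcs between them.

\medskip

The body of the paper supplies the details and treats the other cases. It uses no
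result from \cite{GR} or from the other works cited. Section~\ref{bound} passes from an
integrable series to a growth bound. Section~\ref{exa} integrates the series over
directions and over positions; see Theorems~\ref{dir_thm} and~\ref{pos_thm}.
Section~\ref{comp} defines the complexities and counts the arcs. Section~\ref{appli}
states the conclusions, Corollaries~\ref{dir_cor}--\ref{map_cor}. They contain all the
complexity bounds of \cite[Corollaries 5--12]{GR}.\footnote{Statements of \cite{GR}
are numbered as in the arXiv version of April 2007.} We obtain them with logarithmic
corrections in place of the $\ep$-powers, a refinement that is also implicit in
\cite[Lemma 2]{GR}.

The plan of counting singular orbits, following them back from the corners, and
integrating over the parameter is due to Gutkin and Rams. So are weighted counting
functions, although the weights they apply are cut off at a finite time. Three changes
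account for the simplification.

First, we use a decaying weight, so one integral controls all times at once. This
replaces the passage from averages to individual bounds through a sequence of scales,
the Tchebysheff inequality and the Borel--Cantelli lemma \cite[\S2]{GR}.

Second, we sort the orbits by their codes and use only that different codes come from
disjoint sets of initial data. This replaces the transversality framework, the
verification of its hypotheses, and the covering space built from a Coxeter group
\cite[\S\S1, 3, 6]{GR}. We need not even know in advance that the counting functions
are finite.

Third, we cut circles and intervals rather than graphs. Convexity in the phase space
and the homology of graphs \cite[\S4]{GR} then play no role.

\medskip

We turn to other related work. The full complexity of a planar polygon is
subexponential \cite{Ka,GKT,GH}. For rational polygons it is $O(n^3)$ \cite{CHT,GTa},
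as a consequence of Masur's quadratic bound \cite{Mas}. For topologically generic
polygons its growth exponent equals three along a subsequence \cite{KNT}. The
direction complexity is linear in the minimal directions of convex rational polygons
\cite{Hub}, and polynomially bounded in every direction of every polygon \cite{GTr}.

The bound $O(l^{2+\ep})$ for orbits from a given point to almost every other point goes
back to an unpublished letter of Boshernitzan to Masur from 1986; see the account in
\cite{KNT}. We have not seen the letter, and cannot compare its argument with ours. On
smooth manifolds, the number of geodesics between two points was integrated over the
endpoint by Berger and Bott \cite{BB} and by Ma\~n\'e \cite{Man}. Proving that a
series over isometries converges by adding up the areas of disjoint regions is
Poincar\'e's classical device for Fuchsian groups.

Like \cite{GR}, we obtain no information about a prescribed direction or a prescribed
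point, such as a corner.

\section{Bounds from weighted counting functions}\label{bound}

Let $Y$ be a measure space. Suppose that each $y\in Y$ comes with a set $S_y$ whose
elements $\ga$ have {\em durations} $\tau(\ga)>0$. By a {\em weight} we mean a
nonincreasing function $w:(0,\infty)\to[0,\infty)$. Put
\[
g_y(t)=\#\{\ga\in S_y:\ \tau(\ga)\le t\},\qquad
g(y;w)=\sum_{\ga\in S_y}w(\tau(\ga)).
\]
Both quantities may be infinite.

\begin{prop}\label{series_prop}
Let $F$ be an increasing, unbounded $C^1$ function on $[0,\infty)$ with $F(0)=0$, and
let $B<\infty$. Suppose that for every weight $w$ the function $g(\cdot\,;w)$ is
measurable and
\begin{equation}\label{hyp_eq}
\int_Y g(y;w)\,dy\le B\int_0^\infty w(t)F'(t)\,dt .
\end{equation}
Then for almost every $y$ and all $\ep>0$,
\[
g_y(t)=O\bigl(F(t)\log^{1+\ep}F(t)\bigr),\qquad
\liminf_{n\to\infty}\frac{g_y(n)}{F(n)}<\infty .
\]
\begin{proof}
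Define $w$ by $1/w=(2+F)\log^{1+\ep}(2+F)$. The right side of \eqref{hyp_eq} equals
$B\int_2^\infty dr/(r\log^{1+\ep}r)<\infty$, so $g(y;w)<\infty$ almost everywhere.
Since $w$ is nonincreasing,
\[
g_y(t)\le g(y;w)/w(t)\qquad\text{for all }t>0 .
\]
Taking $\ep=1,\frac12,\frac13,\dots$ gives the first claim.

If $w$ is the indicator of $(0,n]$, then \eqref{hyp_eq} reads
$\int_Y g_y(n)/F(n)\,dy\le B$. Fatou's lemma gives the second claim.
\end{proof}
\end{prop}

\section{Weighted counting functions for polygonal billiards}\label{exa}

\subsection{Orbits and their codes}\label{orb_sub}

Let $M$ be $\RR$, $\SP$ or $\HH$, of curvature $0$, $1$ or $-1$. A {\em polygon} is a
compact connected surface $P\subset M$ bounded by finitely many geodesic segments, its
{\em sides}. Their endpoints are the {\em corners}. We do not assume that $P$ is convex
or simply connected.

For $x\in P$ let $U_x$ be the set of unit vectors at $x$ that point strictly into $P$.
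It is a circle or an open arc, and we write $\al(x)$ for its length. Let $p$ be the
number of sides, and let $A=\sum_v\al(v)$, where $v$ runs over the corners.

An {\em orbit} is a unit speed broken geodesic $\ga$ in $P$ with finitely many links,
subject to two conditions. Each link, apart from its ends, lies in the interior of $P$.
Consecutive links meet at a boundary point other than a corner, and obey the law of
reflection there. Thus an orbit may begin or end at a corner, but never passes through
one. It is {\em singular} if it ends at a corner. The reverse of an orbit is an orbit.

We write $|\ga|$ for the length of $\ga$ and $n(\ga)$ for its number of links. An orbit
from $x$ is determined by its initial vector $u\in U_x$ and its length. It can be
prolonged for as long as it does not hit a corner.\footnote{Reflections cannot
accumulate in finite time. Otherwise the path would converge to a boundary point $q$,
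and eventually reflect only in sides through $q$. These reflections fix $q$, so by
\eqref{unf_eq} a late link would be aimed straight at $q$. It would then reach $q$
without reflecting.}

The {\em code} of $\ga$ is the word $c=a_1\dots a_k$, where $k=n(\ga)-1$, that lists
the sides at which $\ga$ reflects. There are countably many codes. Let $\sig_a$ be the
reflection of $M$ in the geodesic containing the side $a$, and let
$\sig_c=\sig_{a_k}\circ\dots\circ\sig_{a_1}$. By the law of reflection and induction on
$k$, the last link of $\ga$ is given by the usual unfolding formula
\begin{equation}\label{unf_eq}
\ga(t)=\sig_c(\exp_x tu).
\end{equation}

Orbits meet the sides transversally. Hence a nonsingular orbit is {\em stable}: after a
small change of the initial vector, or of an interior initial point, it hits the same
sides at nearby points. This is why the sets of initial data considered below are open.

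\subsection{Direction counting functions in euclidean polygons}

Let $P\subset\RR$. For $\tht\in S^1$ let $S_\tht$ be the set of singular orbits that
start in the direction $\tht$ from a boundary point other than a corner. Let
$gd_\tht(n)$ be the number of those with at most $n$ links.

\begin{thm}\label{dir_thm}
For every weight $w$,
\[
\int_{S^1}\sum_{\ga\in S_\tht}w(n(\ga))\,d\tht\ \le\ A\sum_{k\ge1}w(k)
\ \le\ A\int_0^\infty w(t)\,dt .
\]
\begin{proof}
Fix a corner $v$ and a code $c$ with $k-1$ letters. Consider the orbits with code $c$
that run from $v$ to a boundary point other than a corner. They are determined by their
initial vectors $u$, which form an open set $D_{v,c}\subset U_v$.

By \eqref{unf_eq}, the reverse of such an orbit starts in the direction $-\sig_c'u$,
where $\sig_c'$ is the linear part of $\sig_c$. Every element of $S_\tht$ arises
exactly once in this way. So the integrand is the sum, over $v$, $k$ and $c$, of $w(k)$
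times the indicator of $-\sig_c'D_{v,c}$.

This set has the same measure as $D_{v,c}$, because $-\sig_c'$ is an isometry of the
circle. For fixed $v$ and $k$ the sets $D_{v,c}$ are disjoint, so their measures add up
to at most $\al(v)$. This proves the first inequality. The second holds because $w$ is
nonincreasing.
\end{proof}
\end{thm}

\subsection{Position counting functions in euclidean, spherical and hyperbolic polygons}

In geodesic polar coordinates $(u,t)$ the area element of $M$ is $J(t)\,du\,dt$, where
\[
J(t)=t\ \text{ on }\RR,\qquad J(t)=|\sin t|\ \text{ on }\SP,\qquad
J(t)=\sinh t\ \text{ on }\HH .
\]
Let $S(x,z)$ be the set of orbits from $x$ to $z$.

\begin{thm}\label{pos_thm}
For every $x\in P$ and every weight $w$,
\[
\int_P\sum_{\ga\in S(x,z)}w(|\ga|)\,dz\ \le\ \al(x)\int_0^\infty w(t)J(t)\,dt .
\]
\begin{proof}
Consider the orbits with code $c$ that run from $x$ to an interior point of $P$. Their
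initial vectors and lengths $(u,t)$ form an open set $D_c\subset U_x\times(0,\infty)$.
By \eqref{unf_eq}, the pair $(u,t)$ gives polar coordinates of the endpoint $z$ about
the center $\sig_c(x)$.

In $\RR$ and $\HH$ the map $(u,t)\mapsto z$ is therefore a diffeomorphism of $D_c$ onto
an open subset of $P$, and $dz=J(t)\,du\,dt$. So the orbits with code $c$ contribute to
the integrand a measurable function with integral
\[
\int_{D_c}w(t)J(t)\,du\,dt .
\]
The sets $D_c$ are disjoint, and summing over $c$ gives the claim.

On $\SP$, apply the same argument to the intersections of $D_c$ with the bands
$j\pi<t<(j+1)\pi$, $j\ge0$. On each band polar coordinates are one-to-one. The omitted
orbits end in the countable set of points $\pm\sig_c(x)$, so they do not affect the
integral.
\end{proof}
\end{thm}

Let $S_z$ be the set of singular orbits from $z$, and let $gc_z(l)$ be the number of
those of length at most $l$. Reversal identifies $S_z$ with the union of the sets
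$S(v,z)$ over the corners $v$. Hence
\begin{equation}\label{pos_eq}
\int_P\sum_{\ga\in S_z}w(|\ga|)\,dz\ \le\ A\int_0^\infty w(t)J(t)\,dt .
\end{equation}

\begin{rem}
The averages in \cite{GR} are stated as identities, but only upper bounds are needed.
On the sphere \eqref{pos_eq} can in fact be strict. In a lune, every orbit from one
corner stops at the other at time $\pi$.
\end{rem}

\section{Comparing partial complexities with counting functions}\label{comp}

We recall the complexities studied in \cite{GR}, first for the billiard flow and then
for the billiard map.

\begin{defin}
Let $z$ be an interior point of $P$. Two nonsingular orbits of length $l$ from $z$ are
{\em homotopic} if they are joined by a continuous family of such orbits. The
{\em position complexity} $h_z(l)$ is the number of homotopy classes.
\end{defin}

\begin{defin}
Let $P\subset\RR$. Consider the pairs $(s,u)$, where $s\in\bo P$ is not a corner and
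$u\in U_s$. A pair is {\em $n$-regular} if it does not start a singular orbit with at
most $n$ links. The connected components of the set of $n$-regular pairs are the
{\em $n$-cells}; they are the domains of regularity of the $n$-th iterate of the
billiard map. The {\em direction complexity} $fd_\tht(n)$ is the number of $n$-cells
that meet the set $\{u=\tht\}$. The {\em position complexity of the map}, $f_s(n)$, is
the number of $n$-cells that meet $\{s\}\times U_s$.
\end{defin}

Let $gd_s(n)$ be the number of singular orbits from $s$ with at most $n$ links.

\begin{prop}\label{cut_prop}
We have
\[
h_z(l)\le 1+gc_z(l),\qquad fd_\tht(n)\le p+gd_\tht(n),\qquad f_s(n)\le 1+gd_s(n).
\]
\begin{proof}
In each case we may assume that the right side is finite. Remove from the circle $U_z$
the $gc_z(l)$ vectors that lead to a corner by time $l$. At most $1+gc_z(l)$ connected
pieces remain. On each piece the orbit of length $l$ is nonsingular and, by stability,
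depends continuously on the vector. So each piece yields a single homotopy class.

The set $\{u=\tht\}$ consists of at most $p$ open intervals, one for each side from
which $\tht$ points into $P$. Exactly $gd_\tht(n)$ of its points are not $n$-regular.
Removing them leaves at most $p+gd_\tht(n)$ intervals. Each of these is connected, and
so lies in one $n$-cell. The same argument applies to the single interval
$\{s\}\times U_s$.
\end{proof}
\end{prop}

\section{Bounds on direction and position complexities}\label{appli}

\subsection{Direction complexities in euclidean polygons}

\begin{corol}\label{dir_cor}
Let $P\subset\RR$ be any polygon. For almost every $\tht$ and all $\ep>0$,
\[
fd_\tht(n)=O(n\log^{1+\ep}n),\qquad \liminf_{n\to\infty}fd_\tht(n)/n<\infty .
\]
\begin{proof}
Theorem~\ref{dir_thm} is the hypothesis \eqref{hyp_eq} with $\tau(\ga)=n(\ga)$ and
$F(t)=t$. Apply Propositions~\ref{series_prop} and~\ref{cut_prop}.
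\end{proof}
\end{corol}

\subsection{Position complexities and connecting orbits for billiard flows}

\begin{corol}\label{pos_cor}
Let $P\subset M$ be any polygon. For almost every $z\in P$ and all $\ep>0$, the
following hold as $l\to\infty$:
\[
\begin{array}{lll}
h_z(l)=O(l^2\log^{1+\ep}l),\quad & \liminf h_z(l)/l^2<\infty\quad & \text{if } M=\RR;\\[3pt]
h_z(l)=O(l\log^{1+\ep}l), & \liminf h_z(l)/l<\infty & \text{if } M=\SP;\\[3pt]
h_z(l)=O(l^{1+\ep}e^l), & \liminf h_z(l)/e^l<\infty & \text{if } M=\HH.
\end{array}
\]
\begin{proof}
Let $F(t)$ be $t^2/2$, $t$ or $\cosh t-1$ respectively. Then $J\le F'$, so
\eqref{pos_eq} gives \eqref{hyp_eq} with $\tau(\ga)=|\ga|$. Apply
Propositions~\ref{series_prop} and~\ref{cut_prop}.
\end{proof}
\end{corol}

\begin{corol}\label{pair_cor}
Let $N_{x,z}(l)$ be the number of orbits from $x$ to $z$ of length at most $l$. For
every $x\in P$ and almost every $z\in P$, it satisfies the bounds of
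Corollary~\ref{pos_cor}. In particular, $N_{x,z}(l)=O(l^{2+\ep})$ for almost all pairs
of points in a planar polygon.
\begin{proof}
The first claim follows from Theorem~\ref{pos_thm} and Proposition~\ref{series_prop},
with $F$ as above. In the plane, \eqref{unf_eq} shows that at most one orbit with code
$c$ joins $x$ to $z$, and that its length is $|\sig_c(x)-z|$. By stability, the pairs
of interior points so joined form an open set. Thus $N_{x,z}(l)$ is measurable in
$(x,z)$, and Fubini's theorem gives the second claim.
\end{proof}
\end{corol}

\subsection{Position complexities for billiard maps}

It remains to recover the conditional bound \cite[Corollary 9]{GR}, which we do under
the same hypothesis. Let $P\subset\RR$. Consider the orbits with $k$ links that run
from a corner $v$ to the boundary. Let $\bo_v(P;k)$ be the set of their unfolded
endpoints $v+|\ga|u$, and let $\lambda_k$ be the sum over $v$ of the lengths of these
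sets.

\begin{corol}\label{map_cor}
Suppose that $\lambda_1+\dots+\lambda_n\le Bn^2$ for all $n$. Then
$f_s(n)=O(n^2\log^{1+\ep}n)$ for almost every $s\in\bo P$ and all $\ep>0$.
\begin{proof}
Let $E_{v,c}$ be the open subset of $\bo P$ formed by the points, other than corners,
that are reached from $v$ by an orbit with code $c$. By \eqref{unf_eq}, that orbit is
unique. As $c$ runs over the codes with $k-1$ letters, the sets $\sig_c^{-1}E_{v,c}$
lie in $\bo_v(P;k)$. They are disjoint, since they are seen from $v$ in disjoint sets
of directions. Hence, for every weight $w$,
\begin{align*}
\int_{\bo P}\sum_{\ga\in S_s}w(n(\ga))\,ds
&\le\sum_{k\ge1}\lambda_kw(k)\\
&\le B\sum_{k\ge1}(2k-1)w(k)\le B\int_0^\infty 2t\,w(t)\,dt,
\end{align*}
where the second step is summation by parts. Apply Proposition~\ref{series_prop} with
$F(t)=t^2$, and then Proposition~\ref{cut_prop}.
\end{proof}
\end{corol}

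\end{document}
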